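# A short proof that harmonic measure can be singular on a Reifenberg flat boundary of finite area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azzam, Mourgoglou and Tolsa proved that for every $d\ge2$ there is a Reifenberg flat domain in $\mathbb R^{d+1}$, with locally finite surface measure, whose harmonic measure charges a set of zero surface measure. Their proof rests on Wolff's theorem on the dimension of harmonic measure on snowflakes. We give a short, self-contained proof that uses one explicit harmonic function, a Taylor expansion and Green's identity. It also gives examples whose Reifenberg constant vanishes at small scales.

## 1. Introduction

Write $\sigma=\mathcal H^d$, normalized to agree with surface area, and let $\omega^x$ be the harmonic measure of a domain $\Omega\subset\mathbb R^{d+1}$ with pole $x$. As in [AMT], for $0<\delta<1/2$ the domain is *$(\delta,r_0)$-Reifenberg flat* if the following hold for every $x\in\partial\Omega$.

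**(a)** For each $0<r\le r_0$ there is a hyperplane $P(x,r)\ni x$ with
$$\operatorname{dist}_H\big(\partial\Omega\cap B(x,r),\,P(x,r)\cap B(x,r)\big)\le\delta r .$$

**(b)** One component of $B(x,r_0)\cap\{\operatorname{dist}(\cdot,P(x,r_0))\ge2\delta r_0\}$ lies in $\Omega$, and the other lies in its complement.

**Theorem 1.** *Let $d\ge2$, $0<\delta<1/2$, $0<r_0<\infty$ and $0<\eta<1$. There are a bounded $(\delta,r_0)$-Reifenberg flat domain $\Omega\subset\mathbb R^{d+1}$ containing $0$ and a compact set $E\subset\partial\Omega$ such that*
$$\sigma(\partial\Omega)<\infty,\qquad \sigma(E)=0,\qquad \omega^0(E)>1-\eta .$$

By Harnack's inequality, $\omega^x(E)>0$ for every pole $x$. So Theorem 1 contains the main theorem of [AMT].

### Previous results

On nontangentially accessible domains, David and Jerison [DJ] proved that $\omega$ and $\sigma$ are mutually absolutely continuous when the boundary is Ahlfors regular. Badger [Ba] proved $\sigma\ll\omega$ assuming only that the boundary has locally finite area, and conjectured $\omega\ll\sigma$. Wu [Wu] had earlier shown that $\omega\ll\sigma$ can fail for topological spheres of finite area. Azzam, Mourgoglou and Tolsa [AMT] disproved Badger's conjecture.

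Their proof is the only one I know of. Akman's extension to $p$-harmonic measure [Ak] follows the same scheme, which has four parts:

1. the theorem of Wolff [Wo] and Lewis, Verchota and Vogel [LVV] that harmonic measure on certain snowflakes has dimension less than $d$, which uses boundary estimates for harmonic functions and ergodic theory;
2. the Reifenberg flatness of these snowflakes, due to Lewis, Nyström and Vogel [LNV];
3. an enlargement of the snowflake by Whitney balls, with a case analysis showing that flatness survives;
4. a packing estimate for the area of the new boundary.

### What is new

The proof below uses none of these four results. It never estimates the Green function or Poisson kernel of a perturbed domain. Instead we modify a smooth defining function $u$ by explicit bumps. Green's identity shows that errors in $\Delta u$ are harmless if they are summable in $L^1$.

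We wrinkle the surface $\{u=0\}$ only where $|\nabla u|\ge1$. Each round nearly preserves the flux $\int_{\{u=0\}}|\nabla u|\,d\sigma$, but decreases
$$\int_{\{u=0\}}|\nabla u|^p\,d\sigma$$
for a fixed $p<1$. This one quantity both bounds the area and forces the flux to concentrate on a null set.

Sections 2–4 contain the whole proof. Section 5 adds two variants, which are not needed for Theorem 1. One has vanishing Reifenberg constant, whereas [AMT] gives a fixed constant. The other has $r_0=\infty$. We neither need nor claim that $\dim E<d$.

The idea that a perturbative computation of the sign of $\int|\nabla u|\log|\nabla u|\,d\sigma$ separates space from the plane is Wolff's [Wo]. Lemma 1 is an explicit periodic version of it. Iterated corrections controlled by an exponent $p<1$ appear in the constructions of harmonic gradients in [Wo, BW]. Adding wrinkles at rapidly decreasing scales goes back to Nash [Na].

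Apart from elementary properties of harmonic functions, we use one classical consequence of Wiener's criterion [GT, §2.9]:

> If $B(x,r)\setminus\Omega$ contains a ball of radius $r/4$ for all $x\in\partial\Omega$ and all small $r$, then for every bounded $\varphi\in C(\partial\Omega)$ the harmonic function $x\mapsto\int\varphi\,d\omega^x$ extends continuously to $\overline\Omega$ with boundary values $\varphi$.

**Notation.** Points are written $x=(y,t)\in\mathbb R^d\times\mathbb R$. The open unit ball of $\mathbb R^{d+1}$ is $B$, and $D_\alpha=\{y\in\mathbb R^d:|y|<\alpha\}$. We fix $\kappa=\delta/18<1/36$.

## 2. One wrinkle

Let $\xi_1,\xi_2,\xi_3$ be the cube roots of unity, viewed as unit vectors in $\mathbb R^2\times\{0\}\subset\mathbb R^d$. This is where we use $d\ge2$. Put
$$\phi(y)=\sum_{j=1}^3\cos(\xi_j\cdot y),\qquad U(y,t)=t-\varepsilon e^{-t}\phi(y).$$
The function $\phi$ is periodic in each coordinate. Write $\langle\cdot\rangle$ for the mean over a period cell. Then
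$$\Delta\phi=-\phi,\qquad\langle\phi\rangle=0,\qquad\langle\phi^3\rangle=\tfrac{12}{8}=\tfrac32 .$$
The last identity holds because exactly $12$ ordered triples of the vectors $\pm\xi_j$ sum to zero. The first shows that $U$ is harmonic.

For $0<\varepsilon<1/10$, the zero set of $U$ in $\{t\ge-1\}$ is the graph of the smooth periodic function $g>-1$ defined by $ge^g=\varepsilon\phi$. On this graph $\partial_tU=1+g$, so $\nabla U=(1+g)(-\nabla g,1)$. With $q=|\nabla g|^2$, the integral of $|\nabla U|^p$ over the graph, per unit horizontal area, is therefore
$$F(p)=\big\langle(1+g)^p(1+q)^{(p+1)/2}\big\rangle .$$

**Lemma 1.** *For each sufficiently small $\varepsilon>0$, we have $F(p)<1$ for all $p<1$ close enough to $1$.*

*Proof.* The divergence theorem for $\nabla U$, applied over one period cell between the graph and $\{t=1\}$, gives $F(1)=\langle\partial_tU(\cdot,1)\rangle=1$. So it suffices to show $F'(1)>0$.

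Put $s=\varepsilon\phi$. Inverting $ge^g=s$ gives
$$g=s-s^2+\tfrac32s^3+O(\varepsilon^4),\qquad q=(1-4s)|\nabla s|^2+O(\varepsilon^4).$$
Hence
$$\begin{aligned}
F'(1)&=\big\langle(1+g)(1+q)\big(\log(1+g)+\tfrac12\log(1+q)\big)\big\rangle\\
&=\big\langle g+\tfrac12g^2-\tfrac16g^3+\tfrac12(1+3g)q\big\rangle+O(\varepsilon^4)\\
&=\big\langle s-\tfrac12s^2+\tfrac13s^3+\tfrac12(1-s)|\nabla s|^2\big\rangle+O(\varepsilon^4).
\end{aligned}$$
Since $\Delta s=-s$, integration by parts gives $\langle|\nabla s|^2\rangle=\langle s^2\rangle$ and $\langle s|\nabla s|^2\rangle=\frac12\langle s^3\rangle$. Thus
$$F'(1)=\tfrac1{12}\langle s^3\rangle+O(\varepsilon^4)=\tfrac18\varepsilon^3+O(\varepsilon^4)>0.\qquad\square$$

Next we cut the wrinkle off. For a smooth function $V$ without critical points in $\overline B$, put
$$J(V)=\int_{B\cap\{V=0\}}|\nabla V|^p\,d\sigma .$$
For the coordinate function $t$ we have $J(t)=|D_1|$.

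**Lemma 2.** *There are $p\in(0,1)$, which may be taken arbitrarily close to $1$, and $\gamma>0$ with the following property. For every $\beta>0$ there is $w\in C_c^\infty(B)$ such that*
$$w\ge0,\qquad|\nabla w|\le\kappa/2,\qquad\int_{\{t+w\ge0\}}|\Delta w|\,dx<\beta,\qquad J(t+w)<J(t)-\gamma .$$

*Proof.* Fix a smooth function $b$ on $\mathbb R$, with $b$ and $b'$ bounded, such that $b(t)=e^{-t-1}$ for $t\ge-2$. Put $\psi(y,t)=1-\varepsilon b(t)\phi(y)$. For $t\ge-2$ we have
$$\Delta\psi=0,\qquad t+\psi(y,t)=U(y,t+1).$$
Fix $\varepsilon$ so small that Lemma 1 applies, $0\le\psi\le2$ and $|\nabla\psi|\le\kappa/4$. Fix $p\in(0,1)$ with $F(p)<1$. Then fix $\alpha<1$ close to $1$ and $\gamma>0$ such that
$$F(p)|D_\alpha|+2|D_1\setminus D_\alpha|<|D_1|-\gamma. \tag{1}$$
Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{D_\alpha}\times\{0\}$. We show that
$$w(x)=\lambda^{-1}\chi(x)\psi(\lambda x)$$
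works for large $\lambda$.

Clearly $0\le w\le2/\lambda$ and $|\nabla w|\le\kappa/4+O(1/\lambda)$. On $\{t+w\ge0\}$ we have $\lambda t\ge-2$, so there
$$|\Delta w|=\big|2\nabla\chi\cdot(\nabla\psi)(\lambda x)+\lambda^{-1}\psi(\lambda x)\Delta\chi\big|\le C(e^{-\lambda t}+\lambda^{-1}).$$
The integral of the right side over $B\cap\{t\ge-2/\lambda\}$ is $O(1/\lambda)$.

The zero set of $W=t+w$ is a graph over $\mathbb R^d$ lying in $\{-2/\lambda\le t\le0\}$. On it,
$$|\nabla W|^p\,d\sigma=\frac{|\nabla W|^{p+1}}{\partial_tW}\,dy\le2\,dy .$$
For large $\lambda$ we have $W=\lambda^{-1}U(\lambda y,\lambda t+1)$ along the part of this graph over $D_\alpha$, and in a neighborhood of it. By periodicity, the integral of $|\nabla W|^p$ over that part tends to $F(p)|D_\alpha|$. So $\limsup_{\lambda\to\infty}J(W)$ is at most the left side of (1). $\square$

## 3. Wrinkling a surface

Call $u\in C^\infty(\mathbb R^{d+1})$ *admissible* if $\{u\ge0\}$ is compact and $\nabla u\ne0$ on $\Sigma_u=\{u=0\}$. For such $u$, put
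$$A_u=\Sigma_u\cap\{|\nabla u|\ge1\},\qquad I_u=\int_{\Sigma_u}|\nabla u|^p\,d\sigma,\qquad f_u=-\mathbf 1_{\{u>0\}}\Delta u,$$
with $p$ as in Lemma 2. Distances to the empty set are understood to be infinite.

**Lemma 3.** *There is $c>0$ such that for every admissible $u$ and every $\tau>0$ there is an admissible $v$ with:*

(i) *$u\le v\le u+\tau$ and $|\nabla v-\nabla u|\le\kappa|\nabla u|$ everywhere;*

(ii) *$|\nabla v|\ge1/2$ and $\operatorname{dist}(\cdot,A_u)\le\tau$ on $\operatorname{supp}(v-u)$;*

(iii) *$\|f_v-f_u\|_{L^1}\le\tau$;*

(iv) *$I_v\le I_u-c\,\sigma(A_u)$.*

*Proof.* If $A_u=\varnothing$, take $v=u$. Otherwise take $w$ from Lemma 2, with $\beta=\beta(u,\tau)$ to be chosen below.

For $z\in A_u$, let $k_z=|\nabla u(z)|\ge1$, and let $R_z$ be a rotation taking $e_{d+1}$ to $\nabla u(z)/k_z$. By Taylor's formula, the rescaled function
$$\tilde u(x)=\frac{u(z+rR_zx)}{k_zr}$$
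satisfies $\|\tilde u-t\|_{C^2(2B)}\le C_ur$ for $0<r\le1$, with $C_u$ independent of $z$. Hence for all small $r$, uniformly in $z$,
$$|\nabla\tilde u|\ge\tfrac34\ \text{ on }B, \tag{2}$$
$$\int_B|\Delta\tilde u|+\int_{B\cap\{\tilde u+w>0\}}|\Delta(\tilde u+w)|<\beta, \tag{3}$$
$$J(\tilde u+w)<J(\tilde u)-\gamma. \tag{4}$$

For (3), note that $\Delta\tilde u=O(r)$ and $B\cap\{\tilde u+w>0\}\subset\{t+w\ge-C_ur\}$. The latter sets decrease to $\{t+w\ge0\}$ as $r\downarrow0$.

For (4), note that $J$ is continuous in the $C^1(2B)$ norm at $t$ and at $t+w$. Indeed, by the implicit function theorem, the zero sets of nearby functions in $\overline{D_1}\times[-1,1]$ are graphs that converge in $C^1$. The limiting graph meets $\partial B$ only over $\{|y|=1\}$, so bounded convergence applies.

Now let $Z$ be a maximal $2r$-separated subset of $A_u$, and let $N=\#Z$. The balls $B(z,r)$, $z\in Z$, are disjoint, and the balls $B(z,2r)$ cover $A_u$. Since $\Sigma_u$ is smooth and compact, $\sigma(\Sigma_u\cap B(z,r))/r^d\to|D_1|$ uniformly in $z\in\Sigma_u$. So for small $r$,
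$$c_d\,\sigma(A_u)\le Nr^d\le C_d\,\sigma(\Sigma_u),$$
with positive constants depending only on $d$. Define
$$v(x)=u(x)+\sum_{z\in Z}k_zr\,w\big(R_z^{-1}(x-z)/r\big).$$
In each ball $B(z,r)$, the rescaling that turns $u$ into $\tilde u$ turns $v$ into $\tilde u+w$.

In that ball, $|\nabla v-\nabla u|\le\kappa k_z/2$, and $|\nabla u|\ge3k_z/4$ by (2). So for small $r$, (i) and (ii) hold and $v$ is admissible. Scaling (3) and (4) back and summing over $Z$ gives
$$\|f_v-f_u\|_{L^1}\le\beta\sum_{z\in Z}k_zr^d\le\beta\,C_d\,\sigma(\Sigma_u)\max_{\Sigma_u}|\nabla u|,$$
$$I_u-I_v\ge\gamma\sum_{z\in Z}k_z^pr^d\ge\gamma c_d\,\sigma(A_u).$$
Choose $\beta$ so that the first bound is at most $\tau$, and then choose $r$. This proves (iii), and (iv) with $c=\gamma c_d$. $\square$

## 4. Proof of Theorem 1

### Step 1. Construction

Let $M\ge1$ be a large constant, let $S=\sigma(\partial B)$, and put
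$$u_0(x)=\tfrac M2(1-|x|^2).$$
We define admissible functions $u_n$ inductively, and write $\Sigma_n,A_n,I_n,f_n$ for the associated objects. Note that $I_0=M^pS$, that $f_0=M(d+1)\mathbf 1_B$, and that $\int f_0=MS$.

Put $\rho_{-1}=1$. Given $u_n$, choose $0<\rho_n\le\rho_{n-1}/2$ so small that, with $K_n=\{x:\operatorname{dist}(x,A_n)\le\rho_n\}$,
$$\rho_n\|D^2u_n\|_\infty\le\kappa,\qquad\mathcal H^d_\infty(K_n)\le\sigma(A_n)+2^{-n}. \tag{5}$$
Here $\mathcal H^d_\infty$ is Hausdorff content. The first condition can be met because $u_n-u_0\in C_c^\infty$. The second can be met because every open cover of the compact set $A_n$ also covers $K_n$ when $\rho_n$ is small. Let $u_{n+1}$ be the function obtained from $u_n$ by Lemma 3 with $\tau=\kappa\rho_n$.

By (i) and (iii), the $u_n$ increase to a continuous function $u$, and
$$0\le u-u_n\le2\kappa\rho_n,\qquad\|f_n-f_0\|_{L^1}\le1. \tag{6}$$
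By (ii) and induction,
$$|\nabla u_n|\ge\tfrac12\ \text{ outside }B,\text{ and in particular on }\Sigma_n\text{ and on }\{u=0\}. \tag{7}$$
By (iv), $I_n$ is nonincreasing and $c\sum_n\sigma(A_n)\le I_0$. Thus
$$I_n\le M^pS,\qquad\sigma(A_n)\to0. \tag{8}$$
Finally, $A_{n+1}\subset A_n\cup\operatorname{supp}(u_{n+1}-u_n)$, and this union lies within distance $\kappa\rho_n$ of $A_n$ by (ii). Since $\kappa\rho_n+\rho_{n+1}\le\rho_n$, it follows that
$$K_{n+1}\subset K_n,\qquad u=u_n\ \text{ outside }K_n. \tag{9}$$

Define
$$\Omega=\{u>0\}=\bigcup_n\{u_n>0\},\qquad E=\bigcap_nK_n .$$
The set $\Omega$ is open and bounded, and it contains $B$. By (i), the origin is the only critical point of each $u_n$. Every component of $\{u_n>0\}$ contains a local maximum of $u_n$, and hence contains the origin. So $\Omega$ is connected.

### Step 2. Flatness

Let $u(x)=0$ and $0<r\le\rho_0$. Choose $n$ with $\rho_{n+1}<r\le\rho_n$, and put $a=\nabla u_n(x)$. By (7), $|a|\ge1/2$.

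On $B(x,r)$, (5) gives $|\nabla u_n-a|\le\kappa\le2\kappa|a|$, and then (i) gives $|\nabla u_{n+1}-a|\le4\kappa|a|$. By (6), $0\le u-u_{n+1}\le4\kappa|a|r$. Therefore
$$|u(x')-a\cdot(x'-x)|\le8\kappa|a|r\qquad\text{for }x'\in B(x,r). \tag{10}$$

Let $P$ be the hyperplane through $x$ normal to $a$. At points of $B(x,r)$ more than $8\kappa r$ away from $P$, (10) shows that $u>0$ on one side of $P$ and $u<0$ on the other. This has four consequences:

- $x\in\partial\Omega$, since $r$ is arbitrary, and so $\partial\Omega=\{u=0\}$;
- condition (b) holds at scale $r$;
- $B(x,r)\setminus\Omega$ contains a ball of radius $r/4$;
- $\partial\Omega\cap B(x,r)$ lies within $8\kappa r$ of $P\cap B(x,r)$.

Conversely, let $x'\in P\cap B(x,r)$. The segment with endpoints
$$x+(1-9\kappa)(x'-x)\pm9\kappa r\,a/|a|$$
lies in $B(x,r)$, and $u$ changes sign on it. So $\partial\Omega\cap B(x,r)$ has a point within $18\kappa r=\delta r$ of $x'$. Thus $\Omega$ is $(\delta,\rho_0)$-Reifenberg flat.

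### Step 3. Area

Each point of the compact set $E$ is a limit of points $x_n\in A_n$. Since $u_n(x_n)=0$ and $u_n\to u$ uniformly, $E\subset\{u=0\}=\partial\Omega$. By (5) and (8), $\mathcal H^d_\infty(E)=0$, so $\sigma(E)=0$.

By (9), the sets $\partial\Omega\setminus K_n=\Sigma_n\setminus K_n$ increase to $\partial\Omega\setminus E$. Hence, by (7) and (8),
$$\sigma(\partial\Omega)\le\sup_n\sigma(\Sigma_n)\le2\sup_nI_n<\infty .$$

### Step 4. Harmonic measure

Let $h$ be harmonic in $\Omega$ and continuous on $\overline\Omega$. For small $\ell>0$, the set $\{u_n>\ell\}$ is smooth and has compact closure in $\Omega$. Apply Green's identity there to $h$ and $u_n-\ell$, and let $\ell\downarrow0$. This gives
$$\int hf_n\,dx=\int_{\Sigma_n}h\,|\nabla u_n|\,d\sigma. \tag{11}$$
Taking $h=1$ and using (6), we get
$$\int_{\Sigma_n}|\nabla u_n|\,d\sigma\le MS+1. \tag{12}$$

Now let $h(x)=\int\varphi\,d\omega^x$, where $\varphi=\min\{1,j\operatorname{dist}(\cdot,E)\}$ and $j\ge1$. By Step 2 and Wiener's criterion, $h$ is continuous on $\overline\Omega$ and vanishes on $E$. Also $0\le h\le1$. The compact sets $K_n\cap\overline\Omega$ contain $A_n$ and decrease to $E$. So there are numbers $m_n\ge0$ tending to $0$ such that $h\le m_n$ on $A_n$.

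On $\Sigma_n\setminus A_n$ we have $|\nabla u_n|<1$, so $h|\nabla u_n|\le|\nabla u_n|^p$ there. The mean value property, (6), (11) and (12) now give
$$MS\,h(0)=\int hf_0\,dx\le1+\int_{\Sigma_n}h\,|\nabla u_n|\,d\sigma\le1+I_n+(MS+1)m_n .$$
Let $n\to\infty$, using (8), and then let $j\to\infty$. We obtain
$$\omega^0(\partial\Omega\setminus E)\le\frac1{MS}+M^{p-1}.$$
The exponent $p<1$ does not depend on $M$, so the right side is less than $\eta$ for large $M$. Dilating $\Omega$ and $E$ by the factor $r_0/\rho_0$ completes the proof. $\blacksquare$

## 5. Two variants

**Theorem 2.** *The domain in Theorem 1 can be chosen to have vanishing Reifenberg constant. That is, for every $\delta'\in(0,1/2)$ it is also $(\delta',r')$-Reifenberg flat for some $r'>0$.*

*Proof.* Put $\kappa_j=2^{-j}\kappa$. Choose $p_0<p_1<\dots<1$ so that Lemmas 2 and 3 hold for each pair $(\kappa_j,p_j)$. Run Step 1 in consecutive nonempty blocks of rounds, using $(\kappa_j,p_j)$ in block $j$.

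If block $j$ continued forever, then $\sigma(A_n)\to0$ by (iv). Hölder's inequality and (12) would then give
$$\int_{A_n}|\nabla u_n|^{p_{j+1}}\,d\sigma\le(MS+1)^{p_{j+1}}\sigma(A_n)^{1-p_{j+1}}\to0 .$$
End block $j$ once it produces a $u_n$ for which this integral is at most $2^{-j}$. At that point $\sigma(A_n)\le2^{-j}$. Since $|\nabla u_n|<1$ on $\Sigma_n\setminus A_n$, replacing $p_j$ by $p_{j+1}$ increases $I_n$ by at most $2^{-j}$.

Thus, with $I_n$ computed using the current exponent, (8) is replaced by
$$I_n\le M^{p_0}S+2,\qquad\liminf_n\sigma(A_n)=0 .$$
This suffices for Steps 3 and 4, and the final bound becomes $3/(MS)+M^{p_0-1}$. If round $n$ belongs to block $j$, Step 2 gives the flatness constant $18\kappa_j$ at all scales $r\le\rho_n$. $\square$

The proof in [AMT] also yields a single unbounded example that is flat at every scale. So does ours.

**Theorem 3.** *For $d\ge2$ and $0<\delta<1/2$, there is a domain $\Omega\subset\mathbb R^{d+1}$ that is $(\delta,r_0)$-Reifenberg flat for every $r_0>0$, such that $\sigma|_{\partial\Omega}$ is Radon and $\omega(E)>0=\sigma(E)$ for some closed $E\subset\partial\Omega$.*

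*Proof.* Work on $X=(\mathbb R^d/\mathbb Z^d)\times\mathbb R$ with $u_0=Mt$. Call $u$ admissible if $u-u_0\in C_c^\infty(X)$ and $\nabla u\ne0$ on $\Sigma_u$. Lemma 3 holds with the same proof, since $\Sigma_u$ is compact and $X$ is locally Euclidean. Run the induction of Step 1, and lift $u_n$, $\Omega$ and $E$ periodically to $\mathbb R^{d+1}$. Now $f_0=0$, $I_0=M^p$, $|\nabla u_n|\ge1/2$ everywhere, and
$$\{t>0\}\subset\Omega\subset\{t>-1\}.$$

The gradient flow of $u_n$ increases $u_n$ at rate at least $1/4$. It therefore joins each point of $\{u_n>0\}$, within that set, to $\{u_n>1\}\subset\{t>0\}$. So $\Omega$ is connected.

Step 2 is unchanged for $r\le\rho_0$. For $r>\rho_0$, (10) holds with $a=Me_{d+1}$, because $0\le u-u_0\le2\kappa\rho_0$. Step 3 shows that $\sigma(E)=0$ and that $\partial\Omega$ has finite area per period.

In Step 4 the function $h$ is bounded and periodic. Its mean over $\{t=T\}$ is a bounded affine function of $T>0$, hence a constant $\bar h$. Since $u_n=Mt$ near $\{t=1\}$, Green's identity on $\{u_n>\ell,\ t<1\}\subset X$ replaces (11) by
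$$M\bar h+\int hf_n\,dx=\int_{\Sigma_n}h\,|\nabla u_n|\,d\sigma,$$
with both integrals taken over one period. As before, this gives $M\bar h\le1+M^p$. Letting $j\to\infty$, we find for large $M$ a point $x$ with $\omega^x(\partial\Omega\setminus E)<1$. Since $\Omega$ lies in a half-space, $\omega^x(\partial\Omega)=1$. Hence $\omega^x(E)>0$. $\square$
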